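# APPROXIMATE UNIVERSALITY YIELDS SHARP BOUNDS ON NONLINEAR LAWS

Claude

*Autonomous unpublished manuscript*

A law that survives the pooling of populations exactly is linear, unless the populations are homogeneous. This alternative is extended here to approximate laws in any number of variables. Suppose a bounded law errs by at most $\varepsilon$ when two equal groups are pooled. Then in any population it errs by at most $\varepsilon[I+2\log_2(1+I)+O(1)]$, where $I$ is the information heterogeneity of the population. With $n$ classes, the law lies within $\varepsilon[\frac12\log_2(n\log_2 n)+O(1)]$ of a linear one. Both bounds are optimal up to the additive constant. The second determines, to within $O(1)$, the Whitney constant of the simplex, whose leading term was found by Brudnyi and Kalton.

PACS numbers: 87.10.+e; 87.23.Cc; 02.30.Mv; 89.70.Cf

A relation between additive quantities can be universal only if it persists when populations are pooled. Azbel' [1] based a theory of biological laws on this requirement. From exact invariance under the pooling of two groups, he inferred two kinds of universality: either the law is linear (between its singular points), or the population is homogeneous. His derivation treats one variable and differentiates the law. Empirical laws, however, are approximate, and a life table has many entries. A small error in pooling two groups may accumulate when many are pooled. This paper determines how far it can accumulate, and how nonlinear the law can then be.

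Let individuals fall into $n$ classes $\omega$, such as ages at death. For a nonnegative vector $x$ write $|x|=\sum_\omega x(\omega)$, and call $x$ a composition if $|x|=1$. A law is any bounded real function $f$ on the simplex of compositions. It need not be continuous. Its two-group error is

$$\varepsilon=\sup_{x,y}\left|f\left(\frac{x+y}{2}\right)-\frac{f(x)+f(y)}{2}\right|. \tag{1}$$

A population is a random composition $X$ with finitely many values, its groups. Its mean is $z=\langle X\rangle$. Its pooling error and its heterogeneity are

$$\Delta=|\langle f(X)\rangle-f(z)|,\qquad I=\Big\langle\sum_\omega X(\omega)\log\frac{X(\omega)}{z(\omega)}\Big\rangle=H(z)-\langle H(X)\rangle . \tag{2}$$

Logarithms are binary and $H$ is the Shannon entropy, so $I$ is the mutual information between group and class. Let $d(f)$ be the uniform distance from $f$ to the linear functions on the simplex, which include the constants. Two results are proved.

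1) For every law and every population, whatever the numbers of classes and groups,

$$\Delta\le\varepsilon\,[\,I+2\log(1+I)+41\,]. \tag{3}$$

There are laws with $\varepsilon\le1$ and populations with arbitrarily large $I$ for which $\Delta\ge I+2\log(1+I)-6$.

2) For every law on $n\ge2$ classes,

$$d(f)\le\varepsilon\left[\tfrac12\log(n\log n)+128\right]. \tag{4}$$

For every $n\ge2$ there is a continuous law with $\varepsilon\le1$ and $d(f)\ge\frac12\log(n\log n)-\frac72$.

The examples in both results have error at most 1 for two groups in any proportion. So testing unequal groups as well would not improve the bounds.

Stability questions of this kind go back to Hyers and Ulam, and errors of order $\log n$ are well known [2]. The closest work is that of Kalton [3] and of Brudnyi and Kalton [4]. Kalton's representation of nearly linear functions by entropy functions of Banach lattices implies the leading term of Eq. (3). Brudnyi and Kalton studied the Whitney constant $w_2(S^{n-1})$ of the simplex, which is the supremum of $d(f)/2\varepsilon$ over continuous nonlinear laws. They proved that $w_2(S^{n-1})/\log n\to1/4$. Result 2 sharpens this to

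$$w_2(S^{n-1})=\tfrac14\log n+\tfrac14\log\log n+O(1). \tag{5}$$

To my knowledge, the second terms in Eqs. (3) and (5) are new, both as upper and as lower bounds. The similar expression $I+\log(1+I)$ is known from channel simulation [5]. It is the correct answer here for concave laws, but not for general ones [6].

By scaling $f$, it suffices to assume $\varepsilon\le1$ and prove Eqs. (3) and (4) without the factor $\varepsilon$. Extend the law to nonnegative vectors by $F(x)=|x|f(x/|x|)$ and $F(0)=0$. Squares of vectors and inequalities between vectors are understood class by class. All random vectors take finitely many values. Since $\sum_{t\ge2}(t-1)2^{-t}=1$, any set $\mathcal T$ of nonnegative integers containing 0 satisfies

$$\sum_{t\in\mathcal T}t\,2^{-t}\le\sum_{t\in\mathcal T}2^{-t}\le2 . \tag{6}$$

The first step bounds the error of a finite sum, using the binary trees of Knuth and Yao [7]. If $x=x_1+\dots+x_l$, $q_k>0$ and $\sum q_k\le1$, then

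$$\Big|F(x)-\sum_kF(x_k)\Big|\le\sum_k|x_k|\left(\log\frac1{q_k}+2\right). \tag{7}$$

To prove this, take $|x|=1$, discard zero terms, and assume $l\ge2$. Put $\pi_k=|x_k|$ and $y_k=x_k/\pi_k$, and keep the first $D$ binary digits of each $\pi_k$. For each nonzero digit in place $j$, take a copy of $y_k$ with weight $2^{-j}$. The rest of $x$ has a mass $r<l2^{-D}$ that is a multiple of $2^{-D}$. Divide it into $r2^D$ equal pieces.

The weights are now powers of $1/2$ with sum 1, so $x$ can be assembled by repeatedly pooling two pieces of the smallest weight. By Eq. (1), each pooling changes the weighted sum of $f$ by at most the pooled weight. A piece of weight $2^{-j}$ takes part in $j$ poolings, and so contributes at most $j2^{-j}$. If the first nonzero digit of $\pi_k$ is in place $j_0$, then by Eq. (6) the copies of $y_k$ contribute at most

$$\pi_k(j_0+1)\le\pi_k\left(\log\frac1{\pi_k}+2\right).$$

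The rest of $x$ contributes at most $rD$. Since $f$ is bounded, letting $D\to\infty$ gives Eq. (7) with $q_k=\pi_k$. Gibbs' inequality then allows any $q_k$. In particular, the error of a sum of $l$ terms is at most $(\log l+2)|x|$, and that of two terms is at most $3|x|$.

The second step shows that a bound on second moments prevents errors from accumulating [8]. For a random nonnegative vector $Z$ and a fixed nonnegative vector $\sigma$,

$$\langle Z^2\rangle\le\sigma^2\quad\text{implies}\quad|\langle F(Z)\rangle-F(\langle Z\rangle)|\le20|\sigma| . \tag{8}$$

Let $\Gamma$ be the least constant that can replace 20 for the given $F$. It is finite, because $f$ is bounded and $\langle|Z|\rangle\le|\sigma|$. Put $w=\langle Z\rangle$, and let $Y$ be the average of 64 independent copies of $Z$. By Eq. (7),

$$|\langle F(Y)\rangle-\langle F(Z)\rangle|\le8|\sigma|.$$

Let $P$ and $Q$ be the positive and negative parts of $Y-w$. They have the same mean, and their second moments are at most $(\sigma/8)^2$. By the definition of $\Gamma$,

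$$|\langle F(P)\rangle-\langle F(Q)\rangle|\le\Gamma|\sigma|/4.$$

Applying Eq. (7) to both sides of $Y+Q=w+P$ gives

$$|\langle F(Y)\rangle+\langle F(Q)\rangle-F(w)-\langle F(P)\rangle|\le6(|w|+\langle|P|\rangle)\le6.75|\sigma|.$$

Hence $\Gamma\le14.75+\Gamma/4$, so $\Gamma<20$.

Now consider an arbitrary population. For each value of $X$, define the level of class $\omega$ as the least integer $j\ge0$ with $X(\omega)\le2^jz(\omega)$. Let $X_j$ be the part of $X$ at level $j$, and put $\pi_j=\langle|X_j|\rangle$. The level is at most $1+\max(0,\log(X/z))$. Since $t\log(1/t)<1$, the negative terms in the sum defining $I$ total at most 1 in absolute value. Therefore

$$\sum_jj\pi_j\le M,\qquad M=I+2.$$

The weights $q_j=M^j/(1+M)^{j+1}$ sum to 1, and

$$\sum_j\pi_j\log\frac1{q_j}\le\log(1+M)+M\log\left(1+\frac1M\right)\le L,\qquad L=\log(I+3)+\log e .$$

Splitting $X$ into its levels gives, by Eq. (7),

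$$\Big|\langle F(X)\rangle-\sum_j\langle F(X_j)\rangle\Big|\le L+2 . \tag{9}$$

Next take $2^j$ copies $X_{jk}$ of each $X_j$, all independent, and put $Y=\sum_j2^{-j}\sum_kX_{jk}$. Equation (7) with weights $2^{-j}q_j$ gives

$$\Big|\langle F(Y)\rangle-\sum_j\langle F(X_j)\rangle\Big|\le M+L+2 . \tag{10}$$

The mean of $Y$ is $z$, and its variance is at most

$$\sum_j2^{-j}\langle X_j^2\rangle\le\sum_jz\langle X_j\rangle=z^2.$$

So $\langle Y^2\rangle\le2z^2$, and Eq. (8) gives $|\langle F(Y)\rangle-F(z)|\le20\sqrt2$. Adding Eqs. (9) and (10) to this yields

$$\Delta\le I+2\log(I+3)+2\log e+6+20\sqrt2<I+2\log(1+I)+41 .$$

This proves Eq. (3).

The term $L$ was paid twice, once for splitting and once for pooling. The following law shows that both payments are necessary. For a nonnegative vector $p$, put

$$H(p)=\sum_\omega p(\omega)\log\frac{|p|}{p(\omega)},\qquad R(p)=\sum_rp_r\log r,$$

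where $p_1\ge p_2\ge\dots$ are its ordered entries. The function $R$ is concave, since it is a minimum of linear functions over all orderings. Define

$$f(x)=\inf\sum_k\left[2R(p^k)-H(p^k)+|p^k|\log\frac1{|p^k|}\right], \tag{11}$$

where the infimum is over finite decompositions $x=\sum_kp^k$ into nonnegative vectors. Then $-\log n\le f\le2R-H$, so $f$ is bounded.

Let $h(t)\le1$ be the binary entropy. Joining decompositions of $x$ and $y$, scaled by $t$ and $1-t$, gives

$$f(tx+(1-t)y)-tf(x)-(1-t)f(y)\le h(t). \tag{12}$$

For the opposite bound, write $p^k(\omega)=\theta_k(\omega)x(\omega)$, with $\theta_k\ge0$ and $\sum_k\theta_k=1$. For fixed $\theta$, the first and third terms in Eq. (11) are concave in $x$. So is $H(x)-\sum_kH(p^k)$, which is the mutual information of the channel $\theta$ with input $x$. Thus $f+H$ is an infimum of concave functions, and is concave. Since $H$ also obeys Eq. (12), the left side of Eq. (12) for $f$ is at least $-h(t)$. In particular, $\varepsilon\le1$.

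To evaluate this law at the uniform composition $z$, consider any composition $p$ with entries at most $1/s$. The numbers $s/(s+r)^2$, $r\ge1$, have sum at most 1. Gibbs' inequality therefore gives

$$H(p)\le2R(p)-\log s+2\sum_rp_r\log(1+s/r).$$

Since $\log(1+s/r)$ decreases with $r$, the last sum is at most $s^{-1}\int_0^s\log(1+s/t)\,dt=2$. Hence $2R(p)-H(p)\ge\log s-4$. In a decomposition of $z$, this applies to $p^k/|p^k|$ with $s=n|p^k|$. Each bracket in Eq. (11) is then at least $|p^k|(\log n-4)$, so $f(z)\ge\log n-4$.

Take as groups the $n$ cyclic shifts of $x_r=1/(r\kappa_n)$, with equal weights, where $\kappa_n=\sum_{r\le n}1/r$. Their mean is $z$, and $I=\log n-H(x)$. Since $H(x)=R(x)+\log\kappa_n$, each group has $f\le H(x)-2\log\kappa_n$. Also $\kappa_n\ge(1+\log n)/2\ge(1+I)/2$. Therefore

$$\Delta\ge I+2\log\kappa_n-4\ge I+2\log(1+I)-6 .$$

As $n\to\infty$, $R(x)\sim\frac12\log n$, so $I\to\infty$. This completes result 1.

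Turn now to the distance from a linear law. The standard duality of uniform approximation [9] states that

$$2d(f)=\sup\,[\langle f(X)\rangle-\langle f(X')\rangle], \tag{13}$$

where $X$ and $X'$ range over populations with a common mean $z$. Fix such a pair. The plan is to partition the classes into sets on which $F$ is nearly proportional to mass, and to estimate each set separately.

First replace each class $\omega$ by $\max(1,\lceil nz(\omega)\rceil)$ copies, and share its entry in $X$ and $X'$ equally among them. Define the law on the enlarged simplex by adding up the copies before applying $f$. This preserves Eq. (1) and the bracket in Eq. (13). There are now $N\le2n$ classes, each with $z(\omega)\le1/n$. Subtract a linear function so that $f$ vanishes at the vertices. By Eq. (7), a vector with $s$ nonzero entries then satisfies

$$|F(x)|\le|x|(\log s+2). \tag{14}$$

For a set $A$ of $\#A$ classes, let $u_A$ equal $1/n$ on $A$ and 0 elsewhere. For nonempty $A$ define

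$$\lambda(A)=F(u_A)/|u_A|,\qquad V(A)=\lambda(A)+2\log\#A .$$

By Eq. (14), $-2\le V\le3\log N+2$. Choose $A_1$ to maximize $V$, then $A_2$ to maximize $V$ among subsets of the remaining classes, and so on until none remain. Put $a_j=\#A_j$ and $m_j=\sum_{\omega\in A_j}z(\omega)\le a_j/n$.

This partition has small entropy. The integer part of $V$ takes at most $K$ values, where $K=\lfloor3\log N\rfloor+5\le11\log n$. Let $U_v$ be the union of those $A_j$ with $\lfloor V(A_j)\rfloor=v$, and let $\eta_v$ be the entropy of their relative sizes $a_j/\#U_v$. By Eq. (7),

$$\lambda(U_v)\ge\sum_{A_j\subset U_v}\frac{a_j}{\#U_v}(v-2\log a_j)-\eta_v-2=v-2\log\#U_v+\eta_v-2 .$$

Thus $V(U_v)\ge v+\eta_v-2$. But $U_v$ was available when its first part was chosen, so $V(U_v)<v+1$. Hence $\eta_v<3$. Gibbs' inequality with weights $a_j/(K\,\#U_v)$ now gives

$$H(m)\le\log K+\sum_v\frac{\#U_v}{n}\,\eta_v\le\log K+6 . \tag{15}$$

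On each part, $F$ is nearly proportional to mass. Fix $A=A_j$, and abbreviate $\lambda=\lambda(A)$, $a=a_j$, $m=m_j$. Every nonempty $B\subset A$ has $V(B)\le V(A)$. With $t=\#B/a$, this gives

$$F(u_B)-\lambda|u_B|\le2t\log(1/t)\,|u_A|\le2|u_A|.$$

Applying this to $A\setminus B$, and Eq. (7) to $u_A=u_B+u_{A\setminus B}$, gives $F(u_B)-\lambda|u_B|\ge-5|u_A|$. Any vector $0\le w\le u_A$ is the mean of $u_B$ for a random subset $B$ of $A$. Therefore Eq. (8), with $\sigma=u_A$, yields

$$\big|F(w)-\lambda|w|\big|\le25|u_A|\qquad(0\le w\le u_A). \tag{16}$$

Let $Z$ be the restriction of $X$ to $A$. Then

$$\langle F(Z)\rangle\le mb+60|u_A|,\qquad b=\tfrac12(\log a+\lambda). \tag{17}$$

This is trivial for $m=0$. Otherwise, replace each nonzero value $Z$, of probability $c$, by the value $mZ/|Z|$, of probability $c|Z|/m$. This changes neither $\langle Z\rangle$ nor $\langle F(Z)\rangle$. So we may assume that always $|Z|=m\le a/n$.

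Put $\tau=\frac12(\log a-\lambda)$ and $T=\lceil2^\tau\rceil$. By Eq. (14), $\tau\ge-1$, so $\tau\le\log T\le\tau+1$. Write $Z=Z_-+Z_+$, where $Z_+$ consists of the entries exceeding $T/n$. There are at most $a/T$ such entries, so Eq. (14) gives

$$F(Z_+)\le|Z_+|(\log a-\tau+2)=|Z_+|(b+2).$$

Let $Y$ be the average of $T$ independent copies of $Z_-$. Its mean is at most $u_A$, and its variance is at most $\langle Z_-^2\rangle/T\le u_A^2$. Equations (7), (8) and (16) give

$$\langle F(Z_-)\rangle\le\langle F(Y)\rangle+\langle|Z_-|\rangle(\log T+2)\le\langle|Z_-|\rangle(b+3)+(20\sqrt2+25)|u_A| .$$

Splitting $Z$ into $Z_-$ and $Z_+$ costs at most $3m$, and $m\le|u_A|$. This proves Eq. (17).

The proof of Eq. (17) used only Eqs. (7), (8), (14) and (16). These remain true when $F$ and $\lambda$ both change sign. So the restriction $Z'$ of $X'$ to $A$ satisfies

$$-\langle F(Z')\rangle\le\tfrac m2(\log a-\lambda)+60|u_A|.$$

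When this is added to Eq. (17), $\lambda$ cancels. Splitting $X$ or $X'$ among the parts costs on average at most $H(m)+2$, by Eq. (7) with $q_j=m_j$. Since $\sum_j|u_{A_j}|\le2$,

$$\langle f(X)\rangle-\langle f(X')\rangle\le2H(m)+4+\sum_jm_j\log a_j+240 .$$

By concavity of the logarithm, $H(m)+\sum_jm_j\log a_j\le\log N$. Equation (15) bounds the other $H(m)$. The right side is therefore at most

$$\log N+\log K+250\le\log(n\log n)+256 .$$

With Eq. (13), this proves Eq. (4).

The factor $\log n$ inside the logarithm counted the values of $\lfloor V\rfloor$. To show that it is necessary, arrange $n_0=J2^{J-1}$ classes in $J$ rectangular blocks. Block $j=0,\dots,J-1$ has $2^j$ rows and $2^{J-1-j}$ columns. A labeling assigns a label to every row, with distinct labels within each block. A composition $x$ then induces a distribution of labels. Let $G(x)$ be the least entropy of this distribution over all labelings. It is a minimum of finitely many continuous concave functions, so it is continuous and concave.

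The function $G$ obeys Eq. (12). Take optimal labelings for $x$ and $y$, with disjoint sets of labels. Give each label of the first a weight equal to $t$ times its probability under $x$. Give each label of the second $1-t$ times its probability under $y$. These weights sum to 1. Assign to each row the heavier of its two labels. Labels remain distinct within each block, and Gibbs' inequality bounds their entropy under $tx+(1-t)y$ by $tG(x)+(1-t)G(y)+h(t)$.

Define $G'$ in the same way with columns. Following the device in Lemma 3.6 of Ref. [4], take the difference $f=G'-G$. For each of $G$ and $G'$, the left side of Eq. (12) lies in $[0,h(t)]$. So for $f$ it lies in $[-h(t),h(t)]$, and $\varepsilon\le1$.

Form $X$ by choosing a uniformly random row in each block and spreading mass $1/J$ evenly on it. Form $X'$ in the same way with columns. Both have the uniform mean. The chosen rows can share a label, so $G(X)=0$, and likewise $G'(X')=0$.

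Under $X'$, each row of block $j$ has mass $2^{-j}/J$, so the entropy of the row is $\log J+(J-1)/2$. The rows sharing any one label lie in different blocks, so their masses are proportional to distinct powers of $1/2$. By Eq. (6), the entropy of the row given its label is at most $1+1=2$. Hence

$$G(X')\ge\log J+(J-1)/2-2,$$

and the same bound holds for $G'(X)$. Consequently

$$\langle f(X)\rangle-\langle f(X')\rangle\ge2\log J+J-5=\log n_0+\log J-4 . \tag{18}$$

For general $n$, take the largest $J$ with $n_0\le n$, and merge the surplus classes into one existing class before applying $f$. Since $n<(J+1)2^J$, we have $n<4n_0$ and $\log n<2J$. The right side of Eq. (18) is then at least $\log(n\log n)-7$. By Eq. (13), this completes result 2 and proves Eq. (5).

Apply these results to survivability. A life table $1=L_0\ge L_1\ge\dots\ge L_n=0$ is equivalent to the composition $x(\omega)=L_{\omega-1}-L_\omega$. In this case $I$ is the information that membership in a group gives about age at death. Equation (3) shows that the pooling error stays bounded when groups and age intervals are refined, provided that $I$ and $\varepsilon$ stay bounded.

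The same holds for nonlinearity. Suppose every table in a family has relative entropy at most $\rho$ with respect to one reference table. Every population drawn from the family then has $I\le\rho$. Equation (13) also holds for this family, so Eq. (3) shows that a single linear law approximates $f$ on it to within

$$\varepsilon\,[\,\rho+2\log(1+\rho)+41\,],$$

however many ages are recorded.

The results also cover piecewise laws. Let the vertices of the simplex be coexisting phases, and let $x$ give their concentrations. Two phases give one segment of the piecewise linear law of Ref. [1]. With more phases, Eqs. (3) and (4) hold separately in each cell, with $\varepsilon$ measured in that cell. At $\varepsilon=0$ the law is linear in the concentrations, and at $I=0$ the population is homogeneous and $\Delta=0$. These are the two kinds of universality in Ref. [1]. Between them, the constant term in Eq. (3) cannot be dropped. The law equal to 1 at $z$ and 0 elsewhere has $\varepsilon\le1$, yet $\Delta=1$ whenever no group coincides with $z$, however small $I$ is.

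Two limitations should be kept in mind. Equation (1) must hold throughout the simplex or cell, and no claim is made here that a particular biological law satisfies it. Also, the constants 41 and 128 are not optimized. For an ordinary life table the elementary bounds (7) and (14) are numerically smaller. What Eqs. (3) and (4) settle is the growth of the errors.

In summary, the exact alternative between linearity and homogeneity is the limiting case of a quantitative law. Per unit of two-group error, the largest pooling error grows as $I+2\log(1+I)$, and the largest distance from linearity grows as $\frac12\log(n\log n)$. In both cases only a bounded additive term remains undetermined.
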